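\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathsf E}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\De}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}

\begin{document}
\title[A short proof of the odometer scaling limit]{A short proof of the scaling limit of the odometer in divisible sandpiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cipriani, Hazra and Ruszel proved that the rescaled odometer of a divisible sandpile on the discrete torus, with i.i.d.\ weights of finite variance, converges to the continuum bilaplacian field. We give a short, elementary proof which treats all dimensions and all such weights at once. Each Fourier coefficient of the interpolated odometer is exactly a bounded deterministic number times a normalised sum of the weights. The central limit theorem then handles the low frequencies, and a second moment handles the high ones. The same formula yields the exact range of Sobolev spaces in which the convergence holds.
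\end{abstract}
\maketitle

\section{Introduction}
Sandpiles have been studied as models of self-organized criticality since the work of \citet{BTW}. In the divisible sandpile of \citet{LP} the mass is a continuous quantity. We consider this model on the discrete torus $\Z_n^d:=(\Z/n\Z)^d$, $n\ge3$. A configuration is a function $s:\Z_n^d\to\R$. In one step of the dynamics, every site with mass above $1$ retains one unit and shares the rest equally among its $2d$ neighbours. Write $e_n^{(t)}(x)$ for the mass that $x$ has sent to each single neighbour in the first $t$ steps. The \emph{odometer} is the increasing limit $e_n:=\lim_{t\to\infty}e_n^{(t)}$.

The initial configuration is built from i.i.d.\ weights $(\sigma(x))_{x\in\Z_n^d}$ by
\begin{equation}\label{eq:s}
s(x):=1+\sigma(x)-n^{-d}\sum_{y\in\Z_n^d}\sigma(y),
\end{equation}
so that the average mass is exactly $1$. For Gaussian weights, \citet{LMPU} identified $e_n$ with a shifted discrete bilaplacian field. They predicted a continuum bilaplacian limit for all weights of finite variance, and \citet[Theorems~1 and~2]{CHR} proved this on the unit torus.

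Their proof has three stages. For Gaussian weights, it computes the covariance from the random walk Green's function and finds its limit against a smooth test function, using a mollifier when $d\ge4$. Tightness comes from Rellich's theorem and a second mollification. Bounded weights are then treated by the method of moments, and general weights by truncation.

In this note we replace the three stages by one computation. We test the odometer against a single trigonometric function. Such a function is an eigenfunction both of the discrete Laplacian and of averaging over a lattice cell. Solving for the odometer and interpolating it therefore amount to multiplication by one explicit number, with no error term (Proposition~\ref{prop:modes}). We need no Green's function, mollifier, compactness argument or moment beyond the second. Apart from elementary Fourier series, we use only textbook facts on convergence in law: the second-order expansion of a characteristic function, L\'evy's continuity theorem, Slutsky's lemma and the portmanteau theorem.

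\medskip
\paragraph{\it Related work.}
The scaling limit was extended to long-range topplings by \citet{CJR} and to correlated Gaussian weights by \citet{CGR}. Both papers follow the scheme of \citet{CHR} and reach the same range of Sobolev exponents for the bilaplacian limit. The survey of \citet{Ruszel} describes this scheme, along with the heuristic that the odometer is an inverse Laplacian of white noise. Our proof carries out that heuristic one frequency at a time. On $\Z^d$, where the problem is nonlinear, scaling limits of the finite-time odometer were recently obtained by \citet{BP}.

The ingredients we combine are not new. \citet{CHRheavy} write the tested odometer as a linear combination of the weights and use characteristic functions; they obtain finite-dimensional convergence for symmetric weights attracted to a stable law. Comparing a discrete Gaussian field with its continuum version through eigenfunction expansions is also familiar: see \citet{DHKS} for log-correlated fields on tori, including piecewise constant extensions, and \citet{CR} for fields in random media. Our real Fourier basis is that of \citet{Hartley}. The last step of the proof is the standard approximation argument of \citet[Theorem~4.2]{Bil}. It is applied in \citet{CHR} to a truncation of the weights, and here to a cut-off in frequency.

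\subsection{Main results}
\paragraph{\it Notation.}
Let $\T^d:=\R^d/\Z^d$ and $Q_n:=[-\frac1{2n},\frac1{2n})^d$. The cells $x/n+Q_n$, $x\in\Z_n^d$, partition $\T^d$, and the rescaled odometer is the step function
\begin{equation}\label{eq:field}
\Xi_n(y):=4\pi^2n^{\frac{d-4}{2}}e_n(x),\qquad y\in x/n+Q_n.
\end{equation}
We write $\|\cdot\|$ for the Euclidean norm, $\la f,u\ra$ for $\int_{\T^d}fu$ and for its extension to distributions $f$, and $\widehat f(\nu):=\int_{\T^d}f(y)\exp(-2\pi\ii\,\nu\cdot y)\De y$. Sums over $x$ run over $\Z_n^d$, and sums over $\nu$ run over $\Z^d\setminus\{0\}$. For $a\in\R$, let $\cH_a$ be the Hilbert space of real distributions on $\T^d$, modulo constants, for which
\[
\|f\|_a^2:=\sum_\nu\|\nu\|^{4a}|\widehat f(\nu)|^2<\infty .
\]
Thus $\cH_a$ is the Sobolev space of order $2a$. The \emph{bilaplacian field} $\Xi$ is the random distribution, modulo constants, such that $\la\Xi,u\ra\sim\mathcal N(0,\|u\|_{-1}^2)$ for every real $u\in C^\infty(\T^d)$ of mean zero. All these normalisations are those of \citet{CHR}.

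\begin{theorem}[Scaling limit of the odometer]\label{thm:main}
Let $d\ge1$, and let the weights be i.i.d.\ copies of a random variable $\sigma$ with $\E[\sigma]=0$ and $\E[\sigma^2]=1$. For every $\eps>d/4$, the field $\Xi_n$ converges in law to $\Xi$ in the norm topology of $\cH_{-\eps}$ as $n\to\infty$.
\end{theorem}

This contains Theorems~1 and~2 of \citet{CHR}, which assume $\eps>\max\{1+d/4,\,d/2\}$. (Their Theorem~3 is a separate statement about the covariance kernel of $\Xi$, and we do not revisit it.) One further estimate, not needed for Theorem~\ref{thm:main}, gives the best possible range.

\begin{theorem}[Optimal range of exponents]\label{thm:sharp}
The convergence in Theorem~\ref{thm:main} holds for every
\[
\eps>\max\Big\{\frac d4-1,\,-\frac14\Big\}.
\]
Neither bound can be lowered. If $\eps\le d/4-1$, then $\Xi\notin\cH_{-\eps}$ almost surely. If $\eps\le-1/4$, then $\Xi_n\notin\cH_{-\eps}$ with probability tending to one.
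\end{theorem}

The threshold $d/4-1$ is the well-known regularity of $\Xi$. Convergence up to the regularity of the limit is proved in other settings by \citet{DS} and \citet{BP}. The threshold $-1/4$ comes from the jumps of the interpolation \eqref{eq:field}.

\medskip
\paragraph{\it Outline of the article.}
Section~\ref{sec:prel} introduces the basis, constructs $\Xi$ and states the formula for the coefficients of $\Xi_n$. That formula is derived in Section~\ref{sec:aux}. Theorems~\ref{thm:main} and~\ref{thm:sharp} are proved in Sections~\ref{sec:main} and~\ref{sec:sharp}.

\section{Preliminaries}\label{sec:prel}
\subsection{Fourier analysis on the torus}
For $\nu\in\Z^d$, $y\in\T^d$ and $x\in\Z_n^d$ put
\[
\phi_\nu(y):=\cos(2\pi\nu\cdot y)+\sin(2\pi\nu\cdot y),\qquad \psi_\nu(x):=\phi_\nu(x/n).
\]
The product $\phi_\nu(y)\phi_{\nu'}(y)$ equals $\cos(2\pi(\nu-\nu')\cdot y)+\sin(2\pi(\nu+\nu')\cdot y)$. Hence the $\phi_\nu$, which span the real trigonometric polynomials, form an orthonormal basis of $L^2(\T^d)$, and
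\begin{equation}\label{eq:orth}
n^{-d}\sum_x\psi_\nu(x)\psi_{\nu'}(x)=\mathbf 1_{\{\nu-\nu'\in n\Z^d\}}.
\end{equation}
We also have $\phi_\nu(y+h)+\phi_\nu(y-h)=2\cos(2\pi\nu\cdot h)\phi_\nu(y)$. Let $\Delta_gf(x):=\sum_{x'\sim x}(f(x')-f(x))$ be the graph Laplacian. Taking for $h$ the $d$ coordinate vectors of length $1/n$ gives
\begin{equation}\label{eq:eigen}
-\Delta_g\psi_\nu=\lambda_n(\nu)\psi_\nu,\qquad \lambda_n(\nu):=4\sum_{j=1}^d\sin^2(\pi\nu_j/n).
\end{equation}
Integrating instead over $h\in Q_n$ gives
\begin{equation}\label{eq:cell}
\int_{x/n+Q_n}\phi_\nu(y)\De y=n^{-d}b_n(\nu)\psi_\nu(x),\qquad b_n(\nu):=\prod_{j=1}^d\frac{\sin(\pi\nu_j/n)}{\pi\nu_j/n},
\end{equation}
where a factor with $\nu_j=0$ is read as $1$.

\subsection{The bilaplacian field as a Gaussian series}
For real $f$ one has $\la f,\phi_\nu\ra^2+\la f,\phi_{-\nu}\ra^2=2|\widehat f(\nu)|^2$. Therefore
\[
\|f\|_a^2=\sum_\nu\|\nu\|^{4a}\la f,\phi_\nu\ra^2,
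\]
and the coefficients $\la f,\phi_\nu\ra$ identify $\cH_a$ with a weighted $\ell^2$ space. Take i.i.d.\ standard Gaussians $(Z_\nu)_{\nu\ne0}$ and set
\begin{equation}\label{eq:Xi}
\Xi:=\sum_\nu\|\nu\|^{-2}Z_\nu\,\phi_\nu .
\end{equation}
If $\eps>d/4-1$, then $\sum_\nu\|\nu\|^{-4\eps-4}<\infty$, so the series converges in $\cH_{-\eps}$ almost surely and in mean square. For smooth $u$ of mean zero, $\la\Xi,u\ra$ is a centered Gaussian with variance $\sum_\nu\|\nu\|^{-4}\la u,\phi_\nu\ra^2=\|u\|_{-1}^2$. So \eqref{eq:Xi} is the bilaplacian field. Its law on $\cH_{-\eps}$ is determined by this property, because the coefficients generate the Borel $\sigma$-algebra.

\subsection{Strategy of the proof of Theorem~\ref{thm:main}}
The discrete counterparts of the $Z_\nu$ are
\[
Z_{n,\nu}:=n^{-d/2}\sum_x\sigma(x)\psi_\nu(x).
\]
By \eqref{eq:orth}, $\E[Z_{n,\nu}^2]=1$ for all $n$ and $\nu$. The proof rests on the following analogue of \eqref{eq:Xi}.

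\begin{proposition}\label{prop:modes}
For every $\nu\in\Z^d\setminus\{0\}$,
\[
\la\Xi_n,\phi_\nu\ra=m_n(\nu)Z_{n,\nu},\qquad\text{where}\quad
m_n(\nu):=\begin{cases}\dfrac{4\pi^2b_n(\nu)}{n^2\lambda_n(\nu)},&\nu\notin n\Z^d,\\[2ex] 0,&\nu\in n\Z^d.\end{cases}
\]
Moreover $|m_n(\nu)|\le\pi^2/4$, and $m_n(\nu)\to\|\nu\|^{-2}$ as $n\to\infty$ with $\nu$ fixed.
\end{proposition}

Let $\Pi_Nf:=\sum_{\|\nu\|\le N}\la f,\phi_\nu\ra\phi_\nu$. From the proposition we will read off two properties, which together imply the theorem:
\begin{itemize}
\item[(P1)] for each $N$, the finite-dimensional field $\Pi_N\Xi_n$ converges in law to $\Pi_N\Xi$;
\item[(P2)] $\sup_n\E\big[\|\Xi_n-\Pi_N\Xi_n\|_{-\eps}^2\big]\to0$ as $N\to\infty$.
\end{itemize}

\section{Auxiliary results}\label{sec:aux}
The dynamics enters only through the next lemma. It is part of \citet[Lemma~7.1]{LMPU}, and we include the usual least action argument for completeness.

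\begin{lemma}\label{lem:poisson}
The odometer is finite and $-\Delta_ge_n=s-1$.
\end{lemma}
\begin{proof}
The configuration after $t$ steps is $s+\Delta_ge_n^{(t)}$, so $e_n^{(0)}=0$ and
\begin{equation}\label{eq:rec}
e_n^{(t+1)}=e_n^{(t)}+\tfrac1{2d}\big(s-1+\Delta_ge_n^{(t)}\big)^+.
\end{equation}
The operator $\Delta_g$ is symmetric, its kernel consists of the constants, and $s-1$ sums to zero. Hence $-\Delta_gv=s-1$ has a solution, and after adding a constant we may assume $v\ge0$. If $e_n^{(t)}\le v$, then
\[
s-1+\Delta_ge_n^{(t)}=-\Delta_g\big(v-e_n^{(t)}\big)\le2d\big(v-e_n^{(t)}\big),
\]
so $e_n^{(t+1)}\le v$. By induction $e_n\le v$. Letting $t\to\infty$ in \eqref{eq:rec} shows that $s-1+\Delta_ge_n\le0$. This function sums to zero, so it vanishes.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:modes}}
By \eqref{eq:field} and \eqref{eq:cell},
\[
\la\Xi_n,\phi_\nu\ra=4\pi^2n^{-2-d/2}\,b_n(\nu)\sum_xe_n(x)\psi_\nu(x).
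\]
If $\nu\in n\Z^d\setminus\{0\}$, then $b_n(\nu)=0$ and the coefficient vanishes. If $\nu\notin n\Z^d$, then $\lambda_n(\nu)\ge4\sin^2(\pi/n)\ge16/n^2$, and $\psi_\nu$ sums to zero by \eqref{eq:orth} with $\nu'=0$. Using \eqref{eq:eigen}, the symmetry of $\Delta_g$, Lemma~\ref{lem:poisson} and \eqref{eq:s}, we get
\[
\lambda_n(\nu)\sum_xe_n(x)\psi_\nu(x)=\sum_x(s(x)-1)\psi_\nu(x)=\sum_x\sigma(x)\psi_\nu(x)=n^{d/2}Z_{n,\nu}.
\]
This proves the formula. The bound on $m_n$ follows from $|b_n(\nu)|\le1$ and $n^2\lambda_n(\nu)\ge16$. The limit follows from $b_n(\nu)\to1$ and $n^2\lambda_n(\nu)\to4\pi^2\|\nu\|^2$.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
\subsection{Low frequencies: proof of (P1)}\label{subsec:low}
Fix real numbers $t_\nu$, $0<\|\nu\|\le N$. Then
\[
\sum_{\|\nu\|\le N}t_\nu Z_{n,\nu}=\sum_xa_n(x)\sigma(x),\qquad a_n(x):=n^{-d/2}\sum_{\|\nu\|\le N}t_\nu\psi_\nu(x).
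\]
Here $\max_x|a_n(x)|\to0$, and \eqref{eq:orth} gives $\sum_xa_n(x)^2=\sum_{\|\nu\|\le N}t_\nu^2$ once $n>2N$. Since $\sigma$ has mean $0$ and variance $1$, we have $\E[\exp(\ii t\sigma)]=\exp(-t^2/2+o(t^2))$ as $t\to0$. By independence,
\[
\E\Big[\exp\Big(\ii\sum_xa_n(x)\sigma(x)\Big)\Big]=\exp\Big(-\frac{1+o(1)}2\sum_xa_n(x)^2\Big)\longrightarrow\exp\Big(-\frac12\sum_{\|\nu\|\le N}t_\nu^2\Big).
\]
By L\'evy's theorem, $(Z_{n,\nu})_{0<\|\nu\|\le N}$ converges in law to $(Z_\nu)_{0<\|\nu\|\le N}$. Multiplying by the numbers $m_n(\nu)\to\|\nu\|^{-2}$ gives (P1).

\subsection{High frequencies: proof of (P2)}
Proposition~\ref{prop:modes} and $\E[Z_{n,\nu}^2]=1$ give
\begin{equation}\label{eq:tail}
\E\big[\|\Xi_n-\Pi_N\Xi_n\|_{-\eps}^2\big]=\sum_{\|\nu\|>N}\|\nu\|^{-4\eps}m_n(\nu)^2\le\frac{\pi^4}{16}\sum_{\|\nu\|>N}\|\nu\|^{-4\eps}.
\end{equation}
The right-hand side does not depend on $n$, and it tends to $0$ because $4\eps>d$.

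\subsection{Conclusion}\label{subsec:concl}
Let $F:\cH_{-\eps}\to\R$ be bounded and $1$-Lipschitz. Then
\begin{align*}
\big|\E[F(\Xi_n)]-\E[F(\Xi)]\big|&\le\big|\E[F(\Pi_N\Xi_n)]-\E[F(\Pi_N\Xi)]\big|\\
&\quad+\E\big[\|\Xi_n-\Pi_N\Xi_n\|_{-\eps}\big]+\E\big[\|\Xi-\Pi_N\Xi\|_{-\eps}\big].
\end{align*}
For fixed $N$, the first term tends to $0$ as $n\to\infty$ by (P1). The other two tend to $0$ as $N\to\infty$, uniformly in $n$, by (P2) and the mean square convergence of \eqref{eq:Xi}. Hence $\E[F(\Xi_n)]\to\E[F(\Xi)]$. By the portmanteau theorem, $\Xi_n$ converges in law to $\Xi$ in $\cH_{-\eps}$.\qed

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}
\subsection{Convergence}
Subsections~\ref{subsec:low} and~\ref{subsec:concl} apply whenever $\eps>d/4-1$, so only (P2) needs a new proof. Choose $\delta$ with $\max\{d/4-1,-1/4\}<\delta<\eps$, and put
\[
S_n:=\E\big[\|\Xi_n\|_{-\delta}^2\big]=\sum_\nu\|\nu\|^{-4\delta}m_n(\nu)^2 .
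\]
The left-hand side of \eqref{eq:tail} is at most $N^{-4(\eps-\delta)}S_n$. It is therefore enough to show that $\sup_nS_n<\infty$, which also shows that $\Xi_n\in\cH_{-\eps}$ almost surely.

Write $\nu=w+nk$ with $w\in\Z^d\cap(-n/2,n/2]^d$ and $k\in\Z^d$. Only terms with $m_n(\nu)\ne0$ matter. For these $w\ne0$, and $w_j=0$ forces $k_j=0$. Let $r_j:=|\nu_j/w_j|$ if $w_j\neq0$ and $r_j:=1$ otherwise, and let $R:=r_1\cdots r_d$. If $k_j\ne0$, then $|\nu_j|\ge n|k_j|-|w_j|\ge|k_j||w_j|$. So in all cases $r_j\ge\max\{1,|k_j|\}$. Since $|\sin|$ has period $\pi$ and $|\sin t|\ge2|t|/\pi$ for $|t|\le\pi/2$, we have
\[
|b_n(\nu)|=\frac{|b_n(w)|}{R}\le\frac1R,\qquad n^2\lambda_n(\nu)=n^2\lambda_n(w)\ge16\|w\|^2 .
\]
Also $\|w\|\le\|\nu\|\le R\|w\|$, so that $\|\nu\|^{-4\delta}\le R^\theta\|w\|^{-4\delta}$ with $\theta:=\max\{0,-4\delta\}<1$. The term of $S_n$ indexed by $\nu$ is thus at most $\frac{\pi^4}{16}\|w\|^{-4\delta-4}R^{\theta-2}$. Summing over $w$ and $k$,
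\[
S_n\le\frac{\pi^4}{16}\Big(\sum_{w\in\Z^d\setminus\{0\}}\|w\|^{-4\delta-4}\Big)\Big(1+2\sum_{\ell\ge1}\ell^{\theta-2}\Big)^d .
\]
The first series converges because $\delta>d/4-1$, and the second because $\theta<1$.

\subsection{Optimality}
If $\eps\le d/4-1$, then $\sum_\nu\|\nu\|^{-4\eps-4}=\infty$, and so
\[
\E\big[\exp(-\|\Xi\|_{-\eps}^2)\big]=\prod_\nu\big(1+2\|\nu\|^{-4\eps-4}\big)^{-1/2}=0 .
\]
Hence $\|\Xi\|_{-\eps}=\infty$ almost surely.

Now let $\eps\le-1/4$. Since $\sigma$ is not constant, the probability that all $n^d$ weights coincide tends to $0$. Outside this event $e_n$ is not constant, by Lemma~\ref{lem:poisson}, so $\la\Xi_n,\phi_\nu\ra\ne0$ for some $\nu\ne0$. By Proposition~\ref{prop:modes}, some coordinate $\nu_j$ is not a multiple of $n$. Replacing $\nu_j$ by $\nu_j+n\ell$, $\ell\in\Z$, leaves $Z_{n,\nu}$ and $\lambda_n(\nu)$ unchanged and multiplies $|b_n(\nu)|$ by $|\nu_j|/|\nu_j+n\ell|$. Keeping only these frequencies, we find
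\[
\|\Xi_n\|_{-\eps}^2\ge\nu_j^2\,\la\Xi_n,\phi_\nu\ra^2\sum_{\ell\in\Z}|\nu_j+n\ell|^{-4\eps-2}=\infty,
\]
because $-4\eps-2\ge-1$.\qed

\end{document}
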